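\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Kolmogorov widths without holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holomorphic mappings nearly preserve an algebraic decay of Kolmogorov widths, whereas Lipschitz mappings can turn it into a logarithmic one. The solution maps of nonlinear elliptic problems are in general only Lipschitz. We prove that algebraic decay survives nevertheless. For every strongly monotone Lipschitz operator with measurable coefficients, with or without obstacles, the solutions generated by a ball of H\"older coefficients and a ball of $L^2$ loads have widths $O(n^{-t})$ in the energy norm, for some $t>0$. The full rate of the parameter set is attained by $n$-term sums from a dictionary of polynomial size. For loads in dimension $m$, the best uniform exponent $t$ tends to $\frac1{2m}$ as the contrast tends to $1$, which is half of its value for linear problems. As an application, we show that an unknown equation of this class can be learned from polynomially many random solutions, under any distribution of the data.
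\end{abstract}

\section{Introduction}

The Kolmogorov $n$-width of a compact subset $S$ of a Banach space $Y$ is
\be
d_n(S)_Y:=\inf_{\dim V\le n}\ \max_{v\in S}\ \min_{w\in V}\|v-w\|_Y .
\ee
Cohen and DeVore \cite{CD} asked how the widths of a compact set $K$ change under a nonlinear map $u$. For holomorphic $u$ they proved that $d_n(K)=O(n^{-s})$ implies $d_n(u(K))=O(n^{-t})$ for $0<t<s-1$. Li and Zhang \cite{LZ} recently reached every $t<s$. For Lipschitz $u$, a comparison of covering numbers gives only $O((\log n)^{-s})$, and this cannot be improved in general (Remark \ref{R}). The aim of this paper is to show that, for elliptic problems, algebraic decay requires no differentiability of $u$ at all.

Let $D\subset(0,1)^m$ be any nonempty open set, and let $Y:=H^1_0(D)$ with $\|v\|_Y:=\|\nabla v\|_{L^2}$. We consider the problem
\be\label{pde}
-\operatorname{div}A(x,a(x),\nabla u)=f .
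\ee
For a \emph{contrast} $\kappa\ge1$, let $\cA_\kappa$ be the class of functions $A:D\times[-1,1]\times\R^m\to\R^m$ which are measurable in $x$ and satisfy $\|A(\cdot,0,0)\|_{L^2}\le1$ and
\begin{align}
(A(x,b,\xi)-A(x,b,\xi'))\cdot(\xi-\xi')&\ge|\xi-\xi'|^2,\label{mon}\\
|A(x,b,\xi)-A(x,b',\xi')|&\le\kappa\big(|\xi-\xi'|+|b-b'|(1+|\xi|)\big).\label{lip}
\end{align}
For $0<\alpha\le1$, the parameter $z=(a,f)$ ranges over the set $K$ defined by
\be
a:[0,1]^m\to[-1,1],\qquad |a(x)-a(x')|\le|x-x'|^\alpha,\qquad \|f\|_{L^2(D)}\le1 .
\ee
The widths of $K$ in $L^\infty\times H^{-1}$ decay like $n^{-s}$ with $s:=\alpha/m$.

We also allow constraints. Let $\cC\subset Y$ be a closed convex set which contains $0$ and is \emph{local}, meaning that $\phi v+(1-\phi)v'\in\cC$ whenever $v,v'\in\cC$ and $\phi:\R^m\to[0,1]$ is Lipschitz. By the theory of monotone operators \cite{KS}, there is a unique $u=u(z)\in\cC$ with
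\be\label{vi}
\int_D A(x,a,\nabla u)\cdot\nabla(v-u)\ge\int_D f(v-u),\qquad v\in\cC .
\ee
When $\cC=Y$, this is \eqref{pde}. Testing with $v=0$ gives $\|u\|_{L^2}\le\|u\|_Y\le3\kappa$. Testing two solutions against each other shows that $u$ is Lipschitz on $K$ for the norm of $L^\infty\times H^{-1}$. Our main result is the following.

\begin{theorem}\label{T1}
There are constants $\beta\le C_m\kappa^m\log(2\kappa)$ and $C=C(m,\alpha,\kappa)$ such that the following holds for all $D$, $\cC$, $A\in\cA_\kappa$ and $n\ge1$. There is a set $\cD_n\subset Y$ with at most $Cn^\beta$ elements such that each element of $u(K)$ lies within distance $Cn^{-s}$ of a sum of at most $n$ elements of $\cD_n$. In particular,
\be\label{main}
\sup_{n\ge1}\,n^t\,d_n(u(K))_Y\le C,\qquad t:=s/\beta>0 .
\ee
\end{theorem}

We prove Theorem \ref{T1} in \S\ref{S2} and \S\ref{S3}. Neither of the usual routes to such a bound is available. Since $A$ is only measurable in $x$, the solutions need not lie in any space $H^{1+\e}$, and finite elements give no rate. The criterion for holomorphy in \cite{CD} does not apply in $Y$, even to analytic $A$, because a superposition operator on $L^2$ is Fr\'echet differentiable only when it is affine \cite{AZ}. We use instead the locality of the equation and the spatial regularity of the parameters.

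The $n$-term rate in Theorem \ref{T1} is the full rate $s$ of $K$. For the widths, some loss is unavoidable. Suppose that $A$ does not depend on $b$, so that only the load varies. Linear equations then have widths $O(n^{-1/m})$, see \cite{Me}. In \S\ref{S4} we show that an arbitrarily weak nonlinearity can halve this exponent, and that for small contrast it can do essentially no more.

\begin{theorem}\label{T2}
Let $D=(0,1)^m$ and $\cC=Y$. Let $\bar d_n(\kappa)$ be the supremum of $d_n(u(K))_Y$ over all $A\in\cA_\kappa$ which do not depend on $b$.
\begin{itemize}
\item[(i)] For every $t<\frac1{2m}$ there is $\kappa>1$ such that $\sup_{n\ge1}n^t\,\bar d_n(\kappa)<\infty$.
\item[(ii)] For every $\kappa>1$ we have $\inf_{n\ge1}n^{1/(2m)}\,\bar d_n(\kappa)>0$.
\end{itemize}
\end{theorem}

We do not determine the best exponent for large $\kappa$, nor whether it must tend to $0$ as $\kappa\to\infty$.

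The motivation for these results comes from reduced modeling, where $d_n(u(K))_Y$ is the best accuracy that a reduced space of dimension $n$ can offer. For linear equations with rough coefficients, spaces with optimal or nearly optimal accuracy are well known \cite{BL,MP}. For nonlinear monotone equations, Verf\"urth \cite{V} constructs multiscale spaces with error bounds that contain a linearization error. Chen, Li, Lu and Wright \cite{CLLW} and Smetana and Taddei \cite{ST} build reduced models from local snapshots. To our knowledge, no algebraic a priori bound was known for any reduced space in the generality of \eqref{mon}--\eqref{lip}. Our dictionary also consists of local snapshots, and the point is that polynomially many suffice.

The same question arises in operator learning. Algebraic sample complexity is known for holomorphic maps, see the survey \cite{BFN}, and for linear elliptic equations with rough coefficients \cite{BT}. It fails for the class of all Lipschitz maps \cite{KLM}. In \S\ref{S5} we prove that it holds for all the equations \eqref{pde}.

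The proof combines three classical ideas. Caccioppoli's and Poincar\'e's inequalities are paired as in the linear theory of \cite{BH,BL}. Local approximations are glued by a partition of unity \cite{MB}. Finally, we adapt the covering argument by which Ma\~n\'e \cite{Ma} bounded the dimension of attractors, with the passage to smaller spatial scales playing the role of time.

\section{The proof of Theorem \ref{T1}}\label{S2}

Unless otherwise stated, $C$ denotes constants depending only on $m,\alpha,\kappa$, and $C_m$ denotes constants depending only on $m$. Elements of $Y$ and $L^2(D)$ are extended by zero. We give $K$ the topology of $L^\infty\times L^2$.

For $h=2^{-k}$ with $k\ge0$, let $\cN:=\frac h2\mathbb Z^m\cap[0,1]^m$. For $\nu\in\cN$, let $Q^\nu$ be the open cube with center $\nu$ and side $h$, and let $\phi_\nu$ be the tensor product hat function of the node $\nu$, which vanishes outside $Q^\nu$. Then $\sum_\nu\phi_\nu=1$ on $D$ and $|\nabla\phi_\nu|\le2\sqrt m/h$. Each point lies in at most $2^m$ of the cubes $Q^\nu$.

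The set $u(K)$ can contain exponentially many functions at mutual distance $h^\alpha$. We deduce Theorem \ref{T1} from the following result, which says that on a single cube $Q^\nu$ only polynomially many of them can be distinguished.

\begin{theorem}\label{T3}
There is a constant $B$, with $8m\le\log_2B\le C_m\kappa^m\log(2\kappa)$, such that the following holds. For each $k\ge0$ and $\nu\in\cN$, the set $K$ has a partition into at most $CB^k$ Borel sets, called $\nu$-classes, with the property below. Let $z=(a,f)\in K$, and for each $\nu$ let $z_\nu=(a_\nu,f_\nu)$ be any element of the $\nu$-class of $z$. Then $|a-a_\nu|\le Ch^\alpha$ on $Q^\nu\cap D$, and $w_\nu:=u(z)-u(z_\nu)$ satisfies
\be\label{local}
\sum_{\nu\in\cN}\Big(\|\nabla w_\nu\|_{L^2(Q^\nu)}^2+h^{-2}\|w_\nu\|_{L^2(Q^\nu)}^2\Big)\le Ch^{2\alpha}.
\ee
\end{theorem}

\noindent{\bf Proof of Theorem \ref{T1} from Theorem \ref{T3}:}
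Since $u(K)$ is bounded, we may assume that $n\ge3^m$. Let $k$ be the largest integer with $\#\cN=(2^{k+1}+1)^m\le n$. Choose a representative in each $\nu$-class, and let $\cD_n$ consist of the functions $\phi_\nu u(z')$, where $\nu\in\cN$ and $z'$ represents a $\nu$-class. Then
\be\label{count}
\#\cD_n\le C2^{km}B^k=Ch^{-m\beta}\le Cn^\beta,\qquad \beta:=1+\frac{\log_2B}{m}.
\ee
Given $z\in K$, let $z_\nu$ be the representative of its $\nu$-class. The function $v:=\sum_\nu\phi_\nu u(z_\nu)$ is a sum of at most $n$ elements of $\cD_n$. By \eqref{local},
\be
\|u(z)-v\|_Y^2=\Big\|\sum_\nu\nabla(\phi_\nu w_\nu)\Big\|_{L^2}^2\le2^m\sum_\nu\|\nabla(\phi_\nu w_\nu)\|_{L^2}^2\le Ch^{2\alpha}\le Cn^{-2s}.
\ee
Taking the span of $\cD_n$ gives \eqref{main}.\hfill$\Box$

\begin{remark}\label{R}
For some $c=c(D)>0$ and every $k\ge1$, the unit ball of $L^2(D)$ contains $2^k$ loads $f_i$ whose mutual distances in $H^{-1}$ are at least $\e:=ck^{-1/m}$. This has two consequences.

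First, the map $f\mapsto\big((\e/2-\|f-f_i\|_{H^{-1}})_+\big)_i$ is $1$-Lipschitz into $\ell_2$. Its image contains $2^k$ orthogonal vectors of length $\e/2$, so its width of order $2^{k-1}$ is at least $\e/3$. Hence Lipschitz continuity alone cannot give more than a logarithmic rate.

Second, if $\cC=Y$, the solutions $u(0,f_i)$ are $\e/\kappa$-separated. A dictionary of polynomial size has only $\exp(O(n\log n))$ sums of $n$ elements, so these cannot achieve accuracy $o((n\log n)^{-1/m})$. For $\alpha=1$, the $n$-term rate of Theorem \ref{T1} is therefore optimal up to a logarithm.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{S3}

We follow the solutions along a sequence of concentric cubes that shrink to $Q^\nu$. At each scale, a bounded number of bits is enough to improve the accuracy by a fixed factor. For a cube $Q$ of side $\ell$, we write $\theta Q$ for the concentric cube of side $\theta\ell$, and
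\be
[g]_Q:=|Q|^{-1/2}\|g\|_{L^2(Q)},\qquad E_Q(w):=[\nabla w]_Q+\ell^{-1}[w]_Q .
\ee
The cube $Q$ need not be contained in $D$.

\medskip\noindent{\bf Step 1: contraction modulo finitely many averages}

\noindent
Let $u=u(a,f)$, $u'=u(a',f')$ and $w=u-u'$. Let $\phi:\R^m\to[0,1]$ be a Lipschitz function with $\phi=1$ on $\frac12Q$, $\phi=0$ outside $Q$, and $|\nabla\phi|\le4/\ell$. Since $\cC$ is local, we may test the inequality \eqref{vi} for $u$ with $u-\phi^2w$, and the one for $u'$ with $u'+\phi^2w$. Adding the results gives
\be\label{test}
\int_D\big(A(x,a',\nabla u)-A(x,a',\nabla u')+R\big)\cdot\nabla(\phi^2w)\le\int_D(f-f')\phi^2w ,
\ee
where $R:=A(x,a,\nabla u)-A(x,a',\nabla u)$ on $D$ and $R:=0$ elsewhere. Put
\be
X:=[\phi\nabla w]_Q,\qquad W:=\ell^{-1}[w]_Q,\qquad S_Q:=[R]_Q+\ell\,[f-f']_Q .
\ee
By \eqref{mon}, \eqref{lip} and \eqref{test}, we have $X^2\le(8\kappa W+S_Q)X+8S_QW$. Therefore
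\[
X\le8\kappa W+S_Q+\sqrt{8S_QW}\le10\kappa W+2S_Q,
\]
and with $M:=12\kappa2^{m/2}$ we obtain
\be
E_{\frac12Q}(w)\le2^{m/2}(X+2W)\le M(W+S_Q).
\ee

Let $q:=\lceil8M\rceil$, and cut $Q$ into $q^m$ equal subcubes. Let $\Pi_Q$ be the orthogonal projection of $L^2(Q)$ onto the functions that are constant on each subcube. Poincar\'e's inequality gives $[w-\Pi_Qw]_Q\le\frac\ell q[\nabla w]_Q$, and so
\be\label{contr}
E_{\frac12Q}(w)\le\tfrac18E_Q(w)+M\ell^{-1}[\Pi_Qw]_Q+MS_Q .
\ee
Although $w$ solves a linearized problem which depends on the pair $(u,u')$, the projection $\Pi_Q$ is the same for all pairs.

\medskip\noindent{\bf Step 2: splitting from scale to scale}

\noindent
Fix $\nu\in\cN$. For $0\le j\le k$, let $Q_j=Q_j^\nu$ be the cube with center $\nu$ and side $2^{-j}$, so that $Q_k=Q^\nu$. The energy of a solution may be very unevenly distributed, so we begin by recording its size near $\nu$. For $z=(a,f)\in K$, let
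\be
g_z:=\chi_D\big(1+|u(z)|+|\nabla u(z)|+|f|\big),\qquad\text{so that}\quad\|g_z\|_{L^2}\le8\kappa .
\ee
Let $\rho=\rho_\nu(z)$ be the smallest of the numbers $1,2,4,\dots$ such that
\be\label{rho}
[g_z]_{Q_j}\le\rho_j:=2^{k-j}\rho,\qquad0\le j\le k .
\ee
Since $\rho\le16\kappa2^{km/2}$, it takes at most $C(k+1)$ values.

We now define nested partitions of $K$ into classes of level $j=0,\dots,k$. Cut $[-1,1]$ into at most $3\cdot2^k$ intervals of length at most $h^\alpha$. Two parameters are in the same class of level $0$ if they have the same value of $\rho$ and their values $a(\nu)$ lie in the same interval. For such a pair,
\be\label{aa}
|a-a'|\le3\sqrt m\,2^{-j\alpha}\quad\text{on }Q_j\cap D,\qquad0\le j\le k .
\ee
By \eqref{lip} and \eqref{rho}, it follows that $S_{Q_j}\le5\sqrt m\,\kappa\rho_j2^{-j\alpha}$. Setting
\be
\e_j:=80\sqrt m\,\kappa M\rho_j2^{-j\alpha},
\ee
we thus have $MS_{Q_j}\le\e_j/16$ and $\e_{j+1}\ge\e_j/4$.

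We construct the later levels so that
\be\label{ind}
E_{Q_j}(u(z)-u(z'))\le\e_j\quad\text{whenever $z,z'$ are in the same class of level $j$.}
\ee
For $j=0$ this holds because the left side is at most $4\rho_0$. Assume \eqref{ind} for some $j<k$, and fix a class of level $j$. As $z$ ranges over this class, the functions $2^j\Pi_{Q_j}u(z)$ form a set of diameter at most $\e_j$ in a space of dimension $q^m$, normed by $[\cdot]_{Q_j}$. By the usual volume bound, this set can be covered by at most
\be
B_0:=(1+64M)^{q^m}
\ee
disjoint Borel sets of diameter at most $\e_j/(16M)$. We split the class accordingly into classes of level $j+1$. For two parameters in the same new class, \eqref{contr} gives
\be
E_{Q_{j+1}}(u(z)-u(z'))\le\Big(\frac18+\frac1{16}+\frac1{16}\Big)\e_j\le\e_{j+1},
\ee
which is \eqref{ind} for $j+1$.

The $\nu$-classes are the nonempty classes of level $k$. They are Borel sets because $u$ is continuous. Their number is at most $C(k+1)2^kB_0^k\le CB^k$, where $B:=4B_0$ satisfies the stated bounds. The estimate on $a-a_\nu$ is \eqref{aa} with $j=k$.

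\medskip\noindent{\bf Step 3: summation over the cubes}

\noindent
By \eqref{ind} with $j=k$, the left side of \eqref{local} is at most $Ch^{2\alpha}\sum_\nu h^m\rho_\nu(z)^2$. The minimality of $\rho_\nu(z)$ gives
\be
\rho_\nu(z)^2\le1+4\sum_{j=0}^k4^{j-k}[g_z]_{Q_j^\nu}^2 .
\ee
For fixed $j$, each point lies in at most $(3|Q_j^\nu|^{1/m}/h)^m$ of the cubes $Q_j^\nu$, $\nu\in\cN$. Hence $\sum_\nu h^m[g_z]^2_{Q_j^\nu}\le3^m\|g_z\|_{L^2}^2$. Since $\#\cN\le(3/h)^m$, we conclude that
\be\label{sum}
\sum_{\nu\in\cN}h^m\rho_\nu(z)^2\le3^m\Big(1+\frac{16}3\|g_z\|_{L^2}^2\Big)\le C .
\ee
This proves \eqref{local}, and with it Theorem \ref{T3}.\hfill$\Box$

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $D=(0,1)^m$ and $A=A(x,\xi)$. The constants $C$ and $C_0$ depend only on $m$.

\medskip\noindent{\bf Step 1: the upper bound}

\noindent
For small contrast, we show that it is enough to record the $m$ components of a mean gradient at each scale. Let $w=u(f)-u(f')$ and $F=f-f'$. Conditions \eqref{mon} and \eqref{lip} imply that $H:=A(x,\nabla u(f))-A(x,\nabla u(f'))-\nabla w$ satisfies
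\be\label{pert}
-\Delta w=F+\operatorname{div}H,\qquad|H|\le\tau|\nabla w|,\qquad\tau:=\sqrt{\kappa^2-1}.
\ee
For this step only, we extend solutions and loads to $\R^m$ by odd reflection across the faces of $D$, and we reflect $H$ in the same way as $\nabla w$. Then \eqref{pert} holds on $\R^m$.

On a cube $Q$ of side $\ell$, write $w=w_0+w_1$ with $w_0$ harmonic and $w_1\in H^1_0(Q)$. Then
\[
[\nabla w_0]_Q\le[\nabla w]_Q,\qquad[\nabla w_1]_Q\le\tau[\nabla w]_Q+\ell[F]_Q .
\]
Let $T_Qv\in\R^m$ be the mean of $\nabla v$ over the ball inscribed in $Q$, so that $|T_Qv|\le C[\nabla v]_Q$. The value of $\nabla w_0$ at the center of $Q$ is $T_Qw_0$. By interior estimates, $|\nabla w_0-T_Qw_0|\le C\theta[\nabla w_0]_Q$ on $\theta Q$ for $\theta\le\frac12$. Fix $\theta$ with $1/\theta$ an integer larger than $1$, and take $\kappa>1$ so close to $1$ that $\tau\le\theta^{1+m/2}$. Combining the above estimates, we find $C_0\ge1$ such that
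\be\label{contr2}
[\nabla w]_{\theta Q}\le C_0\theta[\nabla w]_Q+|T_Qw|+C_0\theta^{-m/2}\ell[F]_Q .
\ee

We now repeat Steps 2 and 3 of \S\ref{S3}, with $h=\theta^k$, with cubes $Q_j$ of side $\theta^j$, and with $g_z=|\nabla u|+|f|$. The norm of $g_z$ in $L^2([-1,2]^m)$ is at most $C$. Define $\rho$ and $\rho_j$ by \eqref{rho}, let the classes of level $0$ be the level sets of $\rho$, and put
\be
\e_j:=2\theta^{-1-m/2}\rho_j(6C_0\theta)^j,\qquad\text{so that}\quad\e_{j+1}=3C_0\theta\e_j .
\ee
The induction hypothesis is that $[\nabla w]_{Q_j}\le\e_j$ within each class of level $j$. It holds for $j=0$. On a class of level $j$, the vectors $T_{Q_j}u$ form a set of diameter at most $C\e_j$ in $\R^m$. We split this set into at most $(C/\theta)^m$ parts of diameter at most $C_0\theta\e_j$. Within each new class, each of the three terms on the right of \eqref{contr2} is at most $C_0\theta\e_j$, which closes the induction.

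We obtain at most $C_\theta(k+1)(C/\theta)^{mk}$ classes for each node. If $u_\nu$ is the solution for the representative of the $\nu$-class of $f$, the argument for \eqref{sum} gives
\be
\sum_\nu\|\nabla(u-u_\nu)\|_{L^2(Q^\nu)}^2\le C_\theta(6C_0\theta)^{2k}.
\ee
Let $c_\nu$ be the mean of $u-u_\nu$ on $Q^\nu$. It vanishes by symmetry when $\nu\in\partial D$, so $v:=\sum_\nu\phi_\nu(u_\nu+c_\nu)$ belongs to $Y$. Poincar\'e's inequality on each $Q^\nu$ yields $\|u-v\|_Y\le C_\theta(6C_0\theta)^k$. These functions $v$ lie in a fixed space of dimension at most $C_\theta(k+1)(C/\theta^2)^{mk}$. Hence $\bar d_n(\kappa)=O(n^{-t})$ whenever
\be
t<\frac{\log(1/(6C_0\theta))}{m\log(C/\theta^2)} .
\ee
The right side tends to $\frac1{2m}$ as $\theta\to0$, which proves (i).

\medskip\noindent{\bf Step 2: a nonlinear microstructure}

\noindent
Fix $\delta>0$ with $1+2\delta\le\kappa$ and $\delta\le2^{-m}/12$. Given $n$, let $L\ge8$ be the smallest even integer such that $J:=(L/2)^{2m}\ge4n$. Tile $D':=[\frac14,\frac34]^m$ by $(L/2)^m$ cubes $Q$ of side $1/L$, with centers $x_Q$. Choose $\zeta\in C_c^\infty(D)$ equal to $1$ on $D'$, and $\psi\in C_c^\infty((-\frac12,\frac12)^m)$ equal to $x_1$ on $[-\frac14,\frac14]^m$. For $y\in[0,2\pi]^m$ and $r=(r_Q)$ with $r_Q\in\{0,1\}$, let
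\be
v_{y,r}:=c_0\Big(\zeta(x)\,y\cdot x+\pi\sum_Qr_Q\psi_Q\Big),\qquad\psi_Q(x):=L^{-2}\psi(L(x-x_Q)).
\ee
Here $c_0=c_0(m)\in(0,1]$ is so small that all the loads $f_{y,r}:=-(1+\delta)\Delta v_{y,r}$ lie in the unit ball of $L^2$. On $\frac12Q$ we have $\nabla v_{y,r}=c_0(y+\pi r_Qe_1/L)$.

Cut each $\frac12Q$ into sets $E_{Q,p}$ of measure $L^{-2m}$, indexed by $p\in\{L/2+1,\dots,L\}^m$. For a large $\omega$, define the $J$ mutually orthogonal fields $\gamma_{Q,p}:=\cos(\omega x_1)\chi_{E_{Q,p}}e_1$, and let
\be
G(x,\xi):=\sigma\sum_{Q,p}\cos(p\cdot\xi/c_0)\,\gamma_{Q,p}(x),\qquad\sigma:=\frac{c_0}{\sqrt m\,L}.
\ee
Then $|G|\le\sigma$, and $G$ is $1$-Lipschitz in $\xi$. Hence $A:=(1+\delta)\xi+\delta G(x,\xi)$ belongs to $\cA_\kappa$.

Let $\bP$ be the orthogonal projection of $L^2(D)^m$ onto $\nabla Y$. The solution $u_{y,r}$ with load $f_{y,r}$ satisfies $(1+\delta)\nabla(u_{y,r}-v_{y,r})=-\delta\,\bP G(\cdot,\nabla u_{y,r})$. It follows that $\|u_{y,r}-v_{y,r}\|_Y\le\delta\sigma$, and then that
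\be\label{first}
\big\|(1+\delta)\nabla(u_{y,r}-v_{y,r})+\delta\,\bP G(\cdot,\nabla v_{y,r})\big\|_{L^2}\le\delta^2\sigma .
\ee
With $\bar r_Q:=1-r_Q$, we have $G(\cdot,\nabla v_{y,r})-G(\cdot,\nabla v_{y,\bar r})=\sigma\Gamma_{y,r}$, where
\be
\Gamma_{y,r}:=\sum_{Q,p}t_{Q,p}\gamma_{Q,p},\qquad t_{Q,p}:=(2r_Q-1)\big(\cos(p\cdot y+\pi p_1/L)-\cos(p\cdot y)\big).
\ee

As $\omega\to\infty$, we have $\|\gamma_{Q,p}\|_{L^2}^2\to L^{-2m}/2$ and $\|\gamma_{Q,p}-\bP\gamma_{Q,p}\|_{L^2}\to0$. To see the latter, approximate $\chi_{E_{Q,p}}$ in $L^2$ by $\varphi\in C_c^\infty(D)$, and compare $\cos(\omega x_1)\varphi e_1$ with $\nabla(\omega^{-1}\sin(\omega x_1)\varphi)$. We may therefore fix $\omega$ so that, for all $Q,p,y,r$,
\be\label{omega}
\|\gamma_{Q,p}\|_{L^2}^2\ge L^{-2m}/3,\qquad\|\Gamma_{y,r}-\bP\Gamma_{y,r}\|_{L^2}\le2^{-m}/12 .
\ee

\medskip\noindent{\bf Step 3: the lower bound}

\noindent
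Suppose that a space $V$ of dimension at most $n$ approximates $u(K)$ with error $\e$. Let $Z$ be the span of $\nabla V$ and the fields $\nabla\psi_Q$, so that $\dim Z\le n+\sqrt J\le J/2$.

Draw $y$ and $r$ independently and uniformly. The random variables $t_{Q,p}$ are mutually orthogonal, and $\mathbb E\,t_{Q,p}^2=2\sin^2(\pi p_1/(2L))\ge1$. The squared distances from $J$ orthonormal vectors to $Z$ add up to at least $J-\dim Z$. Hence
\be
\mathbb E\dist(\Gamma_{y,r},Z)^2\ge\sum_{Q,p}\dist(\gamma_{Q,p},Z)^2\ge\frac J2\cdot\frac{L^{-2m}}3=\frac{4^{-m}}6 .
\ee
So there is a pair $(y,r)$ with $\dist(\Gamma_{y,r},Z)\ge2^{-m}/3$. Since $\nabla(v_{y,r}-v_{y,\bar r})\in Z$, the estimates \eqref{first} and \eqref{omega} give
\be
2\e\ge\dist\big(\nabla(u_{y,r}-u_{y,\bar r}),Z\big)\ge\frac{\delta\sigma}{1+\delta}\Big(\frac{2^{-m}}3-\frac{2^{-m}}{12}-2\delta\Big)\ge\frac{\delta\sigma2^{-m}}{24}.
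\ee
As $L\le Cn^{1/(2m)}$, this proves (ii).\hfill$\Box$

\section{Application to parametrized PDEs}\label{S5}

A first example is the antiplane deformation of an elastoplastic composite with linear hardening, for which
\be
A(x,b,\xi)=\xi+c(x)\min\Big(1,\frac{\sigma_0(x)+b}{|\xi|}\Big)\,\xi .
\ee
Here $0\le c\le\kappa-1$ and $\sigma_0\ge1$ are arbitrary measurable functions which describe the microstructure, and the parameter $a$ perturbs the yield threshold. This $A$ belongs to $\cA_\kappa$, and it is not differentiable in $\xi$. Adding a field of $L^2$ norm at most $1$ to $A$ accounts for a fixed load in $H^{-1}$. A second example is the obstacle problem, where $\cC=\{v\in Y:\psi_-\le v\le\psi_+\}$ with measurable $\psi_-\le0\le\psi_+$. Theorem \ref{T1} applies to both, and to their combination, with no information on the plastic zone or the free boundary. Its proof uses no maximum principle, so it extends to strongly monotone systems, with constants that also depend on the number of components.

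From now on $\cC=Y$. By C\'ea's lemma and \eqref{main}, there are spaces of dimension $n$ on which the Galerkin method has error $O(n^{-t})$, uniformly over $K$. By \cite{BCDDPW}, the weak greedy algorithm in a Hilbert space inherits any algebraic rate of the widths. Thus the standard reduced basis method, with $n$ greedily selected snapshots, also converges like $n^{-t}$.

We end with the case where the equation is unknown and only some of its solutions are observed. Write $u_A$ for the solution map of $A$. The next theorem says that every equation of the class which fits the observations predicts new solutions, at an algebraic rate and in the energy norm.

\begin{theorem}\label{T4}
Let $A\in\cA_\kappa$, let $t$ be as in \eqref{main}, and let $0<\eta<1$. Let $z^1,\dots,z^n$ be drawn independently from any Borel probability measure $\mu$ on $K$. Then, with probability at least $1-\eta$, all $A'\in\cA_\kappa$ simultaneously satisfy
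\be
\int_K\|u_{A'}-u_A\|_Y^2\,d\mu\le\frac{4\kappa^2}n\sum_{i=1}^n\|u_{A'}(z^i)-u_A(z^i)\|_Y^2+Cn^{-2t/5}\sqrt{\log(2/\eta)},
\ee
where $C$ depends only on $m,\alpha,\kappa$.
\end{theorem}

\noindent{\bf Proof:}
Let $\bP$ again be the orthogonal projection of $L^2(D)^m$ onto $\nabla Y$. For $z=(a,f)$, put
\be
N(z):=A'(\cdot,a,\nabla u_A(z))-A(\cdot,a,\nabla u_A(z)),\qquad r(z):=\bP N(z).
\ee
Since $u_A(z)$ and $u_{A'}(z)$ have the same load, $r(z)=\bP\big(A'(\cdot,a,\nabla u_A(z))-A'(\cdot,a,\nabla u_{A'}(z))\big)$. By \eqref{mon} and \eqref{lip},
\be\label{res}
\|u_{A'}(z)-u_A(z)\|_Y\le\|r(z)\|_{L^2}\le\kappa\|u_{A'}(z)-u_A(z)\|_Y .
\ee

Apply Theorem \ref{T3} to $A$, with the largest $k$ such that $2^{km\beta}\le n^{1/5}$. Then $h^\alpha\le Cn^{-t/5}$. Let $I$ be the set of pairs $\lambda$ consisting of a node $\nu$ and a $\nu$-class. By \eqref{count}, $\#I\le Cn^{1/5}$. For $\lambda\in I$, let $\chi_\lambda:K\to\{0,1\}$ be the indicator function of the class, let $z_\lambda$ be its representative, and let $r_\lambda:=\bP(\phi_\nu N(z_\lambda))$. Then $\|r_\lambda\|_{L^2}\le C$. Define
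\be
\tilde r(z):=\sum_{\lambda\in I}\chi_\lambda(z)\,r_\lambda=\bP\sum_\nu\phi_\nu N(z_\nu),
\ee
where $z_\nu$ represents the $\nu$-class of $z$. On $Q^\nu\cap D$, condition \eqref{lip} for $A$ and $A'$ gives
\[
|N(z)-N(z_\nu)|\le C\big(|\nabla w_\nu|+h^\alpha(1+|\nabla u_A(z)|)\big).
\]
Therefore, by \eqref{local},
\be\label{approx}
\|r(z)-\tilde r(z)\|_{L^2}\le Ch^\alpha,\qquad z\in K .
\ee

The functions $\chi_\lambda$ do not depend on $A'$. Let $\mu_n$ be the empirical measure of the sample. By Hoeffding's inequality and a union bound, with probability at least $1-\eta$,
\be
\max_{\lambda,\lambda'\in I}\Big|\int\chi_\lambda\chi_{\lambda'}\,d(\mu-\mu_n)\Big|\le\Delta:=\sqrt{\frac{\log(2(\#I)^2/\eta)}{2n}} .
\ee
Since $\|\tilde r\|_{L^2}^2=\sum_{\lambda,\lambda'}\chi_\lambda\chi_{\lambda'}\langle r_\lambda,r_{\lambda'}\rangle$, on this event we have, for every $A'$,
\[
\int\|\tilde r\|_{L^2}^2\,d\mu\le\int\|\tilde r\|_{L^2}^2\,d\mu_n+C(\#I)^2\Delta .
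\]
Using \eqref{approx} twice, we obtain
\be
\int\|r\|_{L^2}^2\,d\mu\le4\int\|r\|_{L^2}^2\,d\mu_n+Ch^{2\alpha}+C(\#I)^2\Delta .
\ee
Finally, $(\#I)^2\Delta\le Cn^{-1/20}\sqrt{\log(2/\eta)}$, and $2t/5\le1/20$ because $\beta\ge8$. The theorem follows from \eqref{res}.\hfill$\Box$

\medskip
For exact data, $A$ itself fits the observations, so one may return any $A'\in\cA_\kappa$ that does. Mean square accuracy $\e$ is then reached from a number of solutions that is polynomial in $1/\e$. This bounds the amount of data needed. It does not address the cost of finding $A'$.

\end{document}
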